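# The volume conjecture for the quantized SL₂(ℂ) Chern–Simons invariant of highly twisted arborescent knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** McPhail-Snyder conjectured that his quantized $\mathrm{SL}_2(\mathbb C)$ Chern–Simons invariants of a hyperbolic knot grow at the rate given by its volume, whichever boundary-parabolic representation they are evaluated on. We prove this for the modulus of the invariant on arborescent knots with long twist regions, at every representation that sends no twisting curve to a parabolic element or the identity. This covers the holonomy representation, all its Galois conjugates, and every irreducible representation of a highly twisted double twist knot. In the proof the representation only translates the lattice of a state sum, which explains why it does not affect the growth rate. We also prove, for all knots, a corrected form of his conjecture on the dependence on the log-meridian. The volume conjecture for general knots remains open.

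## 1 Introduction

Let $K$ be a knot in $S^3$. McPhail-Snyder [M1] defines invariants $\mathrm Z_N^\psi(K,\rho,\mu)$ depending on an integer $N\ge2$, a decorated representation $\rho$ of the knot group in $\mathrm{SL}_2(\mathbb C)$, and a logarithm $\mu$ of the meridian eigenvalue. At the trivial representation they include Kashaev's invariant. We study their growth in $N$ when $\rho$ is nontrivial.

### 1.1 The volume conjecture

Let $\rho$ be a boundary-parabolic representation in $\mathrm{PSL}_2(\mathbb C)$. Write $\mathrm Z_N(K,\rho)$ for the invariant at $\mu=(N-1)/2$ of the lift with meridian eigenvalue $(-1)^{N-1}$. The real part of [M1, Conjecture 1] says that for hyperbolic $K$

$$\lim_{N\to\infty}\frac{2\pi}{N}\log|\mathrm Z_N(K,\rho)|=\operatorname{Vol}(S^3\setminus K).\tag{1.1}$$

The right side does not involve $\rho$. For trivial $\rho$ this is Kashaev's conjecture [Ka, MM].

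For nontrivial $\rho$, the evidence in [M1] is numerical and concerns the figure-eight knot. The sequel [M2] writes the invariant as a sum of state integrals and leaves open the problem of moving their contours. To our knowledge (1.1) has not been proved for any knot at an irreducible representation.

### 1.2 Results

Let $\mathcal T$ be a finite rooted planar tree with an integer weight $a_v$ at each vertex. Define four-ended tangles $T_v$, starting from the leaves. To form $T_v$, give the tangle of each child of $v$ a quarter turn, compose the results from left to right, and append $a_v$ right-handed half twists.

The trace closure of the root tangle is the *arborescent link* $K(\mathcal T,a)$. Paths give two-bridge links, and the tree with one edge gives the double twist links. Let $C_v$ be the circle that surrounds the two horizontal strands of $T_v$.

**Theorem 1.** *For every tree $\mathcal T$ with at least one edge there is a constant $a_0$ with the following property. Suppose that $|a_v|\ge a_0$ for all $v$ and that $K=K(\mathcal T,a)$ is a knot. Then $K$ is hyperbolic, and (1.1) holds for every boundary-parabolic $\rho$ such that*

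$$\operatorname{tr}\rho(C_v)\neq\pm2\quad\text{for all }v.\tag{1.2}$$

*Condition (1.2) holds for the holonomy of the complete structure and for its Galois conjugates. If $\mathcal T$ has one edge, it holds for every irreducible boundary-parabolic representation.*

The signs of the weights are arbitrary, so the diagrams need not be alternating.

The second result settles [M1, Conjecture 3]. It shows that $\mu=(N-1)/2$ is essentially the only log-meridian at which one could ask for (1.1).

**Theorem 2.** *Let $K$ be any zero-framed knot and $\rho$ a boundary-parabolic $\mathrm{SL}_2(\mathbb C)$ representation with log-meridian $\mu\in\frac12\mathbb Z$ and longitude eigenvalue $\ell=\pm1$.*

*(a) If $\rho'$ is the lift of the same $\mathrm{PSL}_2(\mathbb C)$ representation with log-meridian $\mu+N/2$, then $\mathrm Z_N^\psi(K,\rho',\mu+N/2)=\ell\,\mathrm Z_N^\psi(K,\rho,\mu)$.*

*(b) If $\rho$ is irreducible, then $\mathrm Z_N^\psi(K,\rho,\mu)=0$ unless $2\mu\equiv-1\pmod N$.*

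The sign in (a) depends on $\rho$, not only on $K$. Irreducibility cannot be dropped from (b), since the unknot has invariant $1$ for every $\mu$.

These results fall short of the full volume conjecture of [M1] in three ways:

- We treat only highly twisted arborescent knots, and $a_0$ is not explicit.
- We do not determine the phase of the invariant.
- We exclude representations violating (1.2). The trivial one is among them, so we make no claim about Kashaev's conjecture.

### 1.3 Overview of the proof

The invariant of a four-ended tangle lies in an $N$-dimensional module over the Askey–Wilson algebra. We realize this module on quasi-periodic functions of one variable. Composition of tangles becomes multiplication of functions, a crossing becomes a Gaussian, and a quarter turn becomes a cyclic $q$-Racah transform.

Representation theory gives these statements only up to scalars, which could be exponentially large. We normalize by determinants. The one remaining scalar is a nowhere vanishing holomorphic function of the holonomy. Its growth rate is a bounded pluriharmonic function on a quasi-projective manifold, hence constant, and a symmetry makes the constant zero.

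This reduces the invariant to an explicit sum over a lattice. Near its largest terms the summand is independent of $\rho$, and $\rho$ only translates the lattice. The zero Fourier modes vanish by symmetry. The next modes have their saddle point at the hyperbolic structure of $K$, and their coefficient is nonzero because of (1.2).

### 1.4 Related work

The closest results at nontrivial representations concern the figure-eight knot complement in neighboring theories: the quantum hyperbolic invariants [BB] and the Bonahon–Wong–Yang invariants [BWY]. Garoufalidis and Zagier [GZ] predict the same independence of $\rho$ for their invariants attached to flat connections.

For the trivial representation, see [O1] for $5_2$, [CZ] for twist knots and [Mu] for double twist knots. Our analysis follows Ohtsuki's combination of Poisson summation with the saddle point method [O1]. Cancellation of the zero mode in a Dehn filling appears in [O2, CZ].

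The relation between $6j$-symbols and truncated tetrahedra is used as in [Co, vdV, WY]. Long fillings of such blocks are treated for Reshetikhin–Turaev invariants in [Sh, MWYY]. The Askey–Wilson description of recoupling goes back to Zhedanov [Zh].

### Plan of the paper

- **Section 2** lists the facts we need about modules and braidings.
- **Section 3** computes the invariants of four-ended tangles and derives the state sum.
- **Section 4** finds the asymptotics of that sum.
- **Section 5** identifies the growth rate with the volume and proves Theorem 1.
- **Section 6** proves Theorem 2.
- **Appendix A** collects estimates for dilogarithms.

### Conventions

We write $\omega^x=e^{2\pi ix/N}$ and $\xi=\omega^{1/2}$, and set

$$\{x\}=\omega^{x/2}-\omega^{-x/2},\qquad\lambda(x)=\omega^x+\omega^{-x},\qquad[2]=\lambda(\tfrac12).$$

Thus $\lambda(x)-\lambda(y)=\{x+y\}\{x-y\}$.

In Sections 2–5, $N$ is large and we treat its two parities separately. Constants implied by $O(\cdot)$ are uniform on compact sets of parameters. The letter $C$ in an estimate denotes an *absolute* constant, and the estimate holds on each compact set once $N$ is large enough. We write $N^{O(1)}$ for a positive quantity whose logarithm is $O(\log N)$.

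## 2 Modules and braidings

Let $\mathcal U$ be the quantum group of [M1, §5.1], with generators $\mathsf K,\mathsf E,\mathsf F$ and Casimir $\Omega=\mathsf{EF}+\xi^{-1}\mathsf K+\xi\mathsf K^{-1}$. The $N$th powers of the generators generate a central Hopf subalgebra $Z_0$.

A segment of a colored diagram is assigned an $N$-dimensional module $\Gamma_N(a,b,\mu)$, on which $\Omega$ acts by $\lambda(\mu+\frac12)$. We call this module a *leg* if $\mu=(N-1)/2$ and its holonomy is not central. On a leg, $\Omega=-2$.

We use the following facts.

**(F1) Bases** [M1, §5.2]. Give each leg the norm for which its periodic basis is orthonormal. In this basis the Weyl generators act by monomial matrices whose entries have modulus tending to $1$. So $\mathsf K^{\pm1},\mathsf E,\mathsf F$ have norm at most $C$.

The dual of a leg is isomorphic to a leg. This isomorphism, the pivotal isomorphism, and changes of the logarithms defining the basis are monomial matrices with entries of modulus $e^{O(1)}$.

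**(F2) Holonomy** [DK; BGPR, §6; MR, §3]. Characters of $Z_0$ correspond to points of a Zariski open subset of $\mathrm{SL}_2(\mathbb C)$. For a tensor product of adjacent strands, this point $h$ is the holonomy around them. Moreover $T_N(\Omega)=-\operatorname{tr}h$, where $T_N(t+t^{-1})=t^N+t^{-N}$.

Call the character *generic* if $\operatorname{tr}h\ne\pm2$. Then choose $s_0$ with $2\cos2\pi s_0=-\operatorname{tr}h$, so that $2s_0\notin\mathbb Z$. The modules with this character form a semisimple category. Its simple objects $V_s$ have dimension $N$, are indexed by $s\in s_0+\mathbb Z$ modulo $N$, and have $\Omega=\lambda(s)$. If $W$ is the two-dimensional module, then $W\otimes V_s\cong V_{s+1/2}\oplus V_{s-1/2}$.

**(F3) Closure** [GP; M1, §7.2]. Let $V\otimes V'$ be a generic pair of legs. The partial quantum trace over $V'$ of the projector onto a summand $V_s$ is the ratio of modified dimensions, $\pm N\{2s\}/(2i\sin2\pi s_0)$. The sign is independent of $s$. (The formula for generic $V,V'$ extends to legs by continuity.)

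**(F4) The Askey–Wilson relations** [Te, Hu]. Take a $\mathcal U^{\otimes3}$-module and a subspace, preserved by $A=\Omega_{12}$ and $B=\Omega_{23}$, on which $\Omega_1,\Omega_2,\Omega_3,\Omega_{123}$ all act by $-2$. Put

$$C_\pm=\frac8{[2]}-\frac{\xi^{\pm1}AB-\xi^{\mp1}BA}{\xi^{\pm2}-\xi^{\mp2}}.$$

On this subspace,

$$A+\frac{\xi BC_+-\xi^{-1}C_+B}{\xi^2-\xi^{-2}}=\frac8{[2]}=B+\frac{\xi C_+A-\xi^{-1}AC_+}{\xi^2-\xi^{-2}},\tag{2.1}$$

$$\xi ABC_++\xi^2A^2+\xi^{-2}B^2+\xi^2C_+^2-8(\xi A+\xi^{-1}B+\xi C_+)=[2]^2-32.\tag{2.2}$$

**(F5) Braiding.** There is a universal sign $\epsilon$ such that the positive braiding of the first two factors conjugates $B$ to $C_\epsilon$, and the negative braiding conjugates $B$ to $C_{-\epsilon}$.

For the universal $R$-matrix this is proved in [CGVZ]. The braiding of [M1, §5.3] intertwines the specialization of conjugation by the universal $R$-matrix, so the identity holds for it too.

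## 3 Four-ended tangles

### 3.1 Coordinates

Let $p=(V_1,\dots,V_4)$ be legs whose tensor product has trivial holonomy. A tangle with this boundary has its invariant in

$$H(p)=\operatorname{Hom}_{\mathcal U}(\mathbb C,V_1\otimes\cdots\otimes V_4)=\operatorname{Hom}_{\mathcal U}(P',P),$$

where $P=V_1\otimes V_2$ and $P'=(V_3\otimes V_4)^*$.

The antipode fixes $\Omega$. So on $H(p)$ we have $\Omega_{123}=-2$ and $\Omega_{34}=\Omega_{12}$, and (F4) applies. The quarter turn $r\colon H(p)\to H(rp)$, which permutes the legs cyclically, exchanges $A$ with $B$. It therefore exchanges $C_+$ with $C_-$.

Define

$$\alpha(s)=\frac{\{s+\frac12\}^4}{\{2s\}\{2s+1\}},$$

$$(Dh)(s)=\alpha(s)\big(h(s+1)-h(s)\big)+\alpha(-s)\big(h(s-1)-h(s)\big)+[2]\,h(s).$$

This is the Askey–Wilson recurrence operator with all four parameters equal to $\xi$. It is symmetric for the weight $\{2s\}$, because $\{2s\}\alpha(s)=\{2s+2\}\alpha(-s-1)$.

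For $2s_0\notin\mathbb Z$, let $\mathcal F(s_0,\eta)$ be the space of functions on $s_0+\mathbb Z$ with $h(s+N)=\eta h(s)$. We call $\eta$ the *multiplier*. The numbers $\lambda(s)$ are distinct modulo $N$, and $\alpha(\pm s)\ne0,\infty$. Hence $\mathcal F(s_0,\eta)$ is irreducible under $D$ and multiplication by $\lambda$.

**Lemma 3.1.** *If $P$ is generic, it contains each $V_s$ once. For some $\eta$ there is an isomorphism $H(p)\cong\mathcal F(s_0,\eta)$, unique up to a scalar, that takes $A$ to multiplication by $\lambda$ and $B$ to $D$.*

*Proof.* Write $B_{s's}$ for the blocks of $B$ with respect to the eigenspaces of $A$. Eliminating $C_+$ from the right-hand equation of (2.1) gives

$$\big(\lambda(s')-\lambda(s+1)\big)\big(\lambda(s')-\lambda(s-1)\big)B_{s's}=0\quad(s'\ne s),$$

$$B_{ss}=\frac8{[2]+\lambda(s)}=[2]-\alpha(s)-\alpha(-s).$$

So $B$ is cyclically tridiagonal. Put $Q_\pm=B_{s,s\pm1}B_{s\pm1,s}$. The diagonal blocks of the other equation in (2.1), and of (2.2), express

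$$\{2s+2\}Q_+-\{2s-2\}Q_-\qquad\text{and}\qquad\omega^s\{2s+2\}Q_+-\omega^{-s}\{2s-2\}Q_-$$

as scalars depending only on $s$. This linear system is nonsingular, and substitution shows that its solution is $Q_\pm=\alpha(\pm s)\alpha(\mp s-1)\neq0$.

In particular all eigenspaces of $A$ have the same dimension. Applied to $\operatorname{End}_{\mathcal U}(P)$, this shows that all $V_s$ have the same multiplicity in $P$. That multiplicity is $1$ because $\dim P=N^2$. The same holds for $P'$, so the eigenspaces in $H(p)$ are lines.

Choose an eigenvector $e_{s_0}$. Define the others by requiring the $e_{s+1}$-coefficient of $Be_s$ to be $\alpha(-s-1)$. Then $e_{s+N}=\eta^{-1}e_s$ for some $\eta$, and $h\mapsto\sum h(s)e_s$, summed over one period, is the required isomorphism. ∎

We call such an isomorphism a system of *coordinates*. Each $e_s$ maps the summand $P'_s$ isomorphically onto $P_s$ and kills the other summands.

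Let $I=s_0+\{0,\dots,N-1\}$, with $s_0$ bounded. The coordinates are *normalized* if the $N^2\times N^2$ matrix $\sum_{s\in I}e_s$ has determinant of modulus $1$. By (F1), the choices of bases and duals change this normalization only by a factor $e^{O(1)}$.

### 3.2 Composition

Write $\Delta\Omega=\sum x_i\otimes y_i$. On $T\in\operatorname{Hom}_{\mathcal U}(P',P)$, the operator $B$ can be computed on the two upper legs:

$$B(T)=\sum_i(y_i\otimes1)\,T\,(S^{-1}x_i\otimes1).\tag{3.1}$$

In particular $B(\mathrm{id})=[2]\,\mathrm{id}$.

**Lemma 3.2.** *The only quasi-periodic solutions of $Dh=[2]h$ on $s_0+\mathbb Z$ are the constants. Hence the spectral projectors are normalized coordinates on $\operatorname{End}_{\mathcal U}(P)$.*

*Proof.* The equation says that $\{2s\}\alpha(s)(h(s+1)-h(s))$ is a constant $c$. If $c\ne0$, the multiplier is $1$, so the sum of $1/(\{2s\}\alpha(s))$ over a period vanishes. With $t=s+\frac12$, this sum is a nonzero multiple of

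$$\sum_t\frac{\cos(\pi t/N)}{\sin^3(\pi t/N)}=N^3\,\frac{\cos\pi t}{\sin^3\pi t}\neq0,$$

a contradiction. So $h$ is constant. Now apply this to the function representing the identity. ∎

**Lemma 3.3.** *In normalized coordinates, composition of tangles between generic pairs of legs is multiplication of functions, up to a constant of modulus $1$.*

*Proof.* The $y_i$ span the space $\mathfrak l=\langle\Omega,\mathsf K,\mathsf E,\mathsf{KF}\rangle$. It is stable under the adjoint action and isomorphic to $W\otimes W^*$.

For any module $V$, the action map $\mathfrak l\otimes V\to V$ is $\mathcal U$-linear. Since $\Omega$ is central, so is the map $V\to\mathfrak l\otimes V$ given by $w\mapsto\sum y_i\otimes(S^{-1}x_i)w$. Apply these maps to the upper leg of a pair $P$ and project to summands. This gives module maps

$$\pi_P\colon\mathfrak l\otimes P_s\to P_{s+1},\qquad\iota_P\colon P_{s+1}\to\mathfrak l\otimes P_s.$$

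By (3.1), if $T\colon P'_s\to P_s$, then the component of $B(T)$ at $s+1$ is $T^+=\pi_P(1\otimes T)\iota_{P'}$. So coordinates are characterized by $e_s^+=\alpha(-s-1)e_{s+1}$. Lemma 3.2 then gives $\pi_P\iota_P=\alpha(-s-1)$.

By (F2), $V_{s+1}$ occurs once in $\mathfrak l\otimes V_s$. Therefore $(1\otimes T)\iota_{P'}=\iota_PT^+/\alpha(-s-1)$. For composable $T_1,T_2$ it follows that

$$(T_2T_1)^+=T_2^+T_1^+/\alpha(-s-1).$$

Thus the products of the basis vectors of two coordinate systems again form a coordinate system. It is normalized because determinants multiply. ∎

### 3.3 Crossings

Let $\theta(s)=e^{\pi is}\omega^{s^2/2}$. Its modulus on $I$ is $e^{O(1)}$.

**Lemma 3.4.** *Consider a right-handed half twist between generic pairs of legs, with either orientation of each strand. In normalized coordinates its invariant is $c\,\theta^\epsilon$, where $|c|=N^{O(1)}$. For a left-handed half twist it is $c\,\theta^{-\epsilon}$, with the same bound.*

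*Proof.* Since $\theta(s+1)/\theta(s)=-\omega^{s+1/2}$, a comparison of the three diagonals shows that $C_\pm=\theta^{\pm1}D\theta^{\mp1}$.

A braid-like crossing is a braiding applied to the identity. By (F5), it is an eigenvector of $C_{\pm\epsilon}$ with eigenvalue $[2]$. Every other crossing is a rotation of a braid-like one, and a quarter turn reverses both the handedness and the subscript of $C_\pm$. Lemma 3.2 now shows that the function is $c\,\theta^{\pm\epsilon}$.

To estimate $c$, it suffices to show that the matrix $X$ of the crossing satisfies $|\det X|^{1/N^2}=N^{O(1)}$.

The two meridians do not commute, so the crossing is not pinched. Up to diagonal factors of modulus $e^{O(1)}$, the kernel in [M1, §5.3] is $1/N$ times a product of four quantum dilogarithms, one for each corner. Each depends on the difference of the indices of two adjacent legs. In either direction of reading, $X$ is therefore a tensor product of two twisted circulant matrices, multiplied on both sides by diagonal matrices.

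Each corner factor $f$ satisfies

$$f(k+1)=c'(1-\omega^{\zeta+k})^{\pm1}f(k),\qquad|c'|=1,\quad\zeta\notin\mathbb Z.$$

By (A.3), $\log|f(k)|$ is a translate of $\pm NL(k/N)$, up to $O(\log N)$. The function $L$ of Appendix A has mean zero. So the diagonal matrices have geometric mean $N^{O(1)}$.

The eigenvalues of a circulant factor are $\hat f(t)=\sum_{k=0}^{N-1}f(k)t^{-k}$, where $t^N$ is the multiplier of $f$. Summing the recurrence for $f$ gives

$$|\hat f(t/\omega)|=|1-t/c'|\,|\hat f(t)|\,e^{O(1/N)}.$$

By (A.1), $\log|\hat f|$ is a translate of $\pm NL$, plus a constant, plus $O(\log N)$. The maxima of $L$ and $-L$ are equal. Parseval's identity therefore forces the constant to be $O(\log N)$. So the eigenvalues also have geometric mean $N^{O(1)}$. ∎

### 3.4 The quarter turn

Fix $s_0,s_0'$ such that $X=2\cos2\pi s_0$ and $Y=2\cos2\pi s_0'$ are different from $\pm2$. Assume for the moment that $X+Y+4\ne0$. Choose $\kappa$ with $2\cos2\pi\kappa=(4-XY)/(X+Y+4)$. Equivalently,

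$$\cos\pi(\kappa+s_0)\cos\pi(\kappa-s_0)\cos\pi(\kappa+s_0')\cos\pi(\kappa-s_0')=\sin^4\pi\kappa.\tag{3.2}$$

Both sides are nonzero because $X,Y\ne-2$. The solution is unique up to sign and translation by integers.

Define $t(k,s,s')$ on $(\kappa+\mathbb Z)\times(s_0+\mathbb Z)\times(s_0'+\mathbb Z)$ by the compatible rules

$$\frac{t(k+1,s,s')}{t(k,s,s')}=\frac{(\lambda(k+\frac12)-\lambda(s))(\lambda(k+\frac12)-\lambda(s'))}{\{k+1\}^4},\qquad\frac{t(k,s+1,s')}{t(k,s,s')}=\frac{\{s+\frac12+k\}}{\{s+\frac12-k\}},\tag{3.3}$$

together with the second rule for $s'$.

To normalize $t$, write $s=N/2+u$ and $s'=N/2+u'$. For $k$ near $N/4$ and $u,u'$ near $0$, we require

$$t=\frac{\prod_\pm S(k+\frac{N+1}2\pm u)\,S(k+\frac{N+1}2\pm u')}{S(k+1)^4},\tag{3.4}$$

where $S$ is the double sine function of Appendix A. The right side satisfies (3.3). It is even in $u$ and in $u'$, and it does not depend on the lattices.

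By (A.1) and (A.2), for arguments of size $O(N)$,

$$\log|t(k,s,s')|=N\,g\Big(\frac{\operatorname{Re}k}N,\frac{\operatorname{Re}u}N,\frac{\operatorname{Re}u'}N\Big)+O(\log N),\tag{3.5}$$

where

$$g(y,x,x')=\sum_\pm\big(L(y+\tfrac12\pm x)+L(y+\tfrac12\pm x')\big)-4L(y).$$

Since $\prod_{j=0}^{N-1}\{x+j\}=2i^N\sin\pi x$, equation (3.2) says that $t$ is $N$-periodic in $k$. Let $R(s,s')$ be the sum of $t$ over a period in $k$.

**Lemma 3.5.**

*(a) We have $D_sR=\lambda(s')R$ and $D_{s'}R=\lambda(s)R$. The multiplier of $R$ in $s$ is $\eta(\kappa)=\cos\pi(s_0+\kappa)/\cos\pi(s_0-\kappa)$.*

*(b) As a matrix indexed by $I\times I'$, $R$ is invertible and $|\det R|^{1/N}=N^{O(1)}$.*

*(c) As a function of $(s_0,s_0',e^{2\pi i\kappa})$, $R$ extends holomorphically to the locus $X+Y+4=0$, where $e^{2\pi i\kappa}\in\{0,\infty\}$. The extension is invertible.*

*Proof.* (a) The multiplier is read off from (3.3). We have

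$$\frac{D_st}t=\lambda(k+\tfrac12)-\frac{\{k\}^4}{\lambda(k-\frac12)-\lambda(s)}.$$

Indeed, both sides are rational in $\omega^s$, with the same poles, residues and limit at infinity. Put $q(k)=(\lambda(k+\frac12)-\lambda(s'))\,t(k,s,s')$. Then $(D_s-\lambda(s'))t=q(k)-q(k-1)$, and this sums to zero over a period. The other equation follows by symmetry.

(b) For $0\le j<N$,

$$t(\kappa+j,s,s')=t(\kappa,s,s')\,\frac{p_j(\lambda(s))\,p_j(\lambda(s'))}{d_j},\qquad d_j=\prod_{l=1}^j\{\kappa+l\}^4,$$

where $\pm p_j$ is monic of degree $j$. Also $t(\kappa,s,s')$ is a function of $s$ times a function of $s'$. Hence

$$\det R=\mathcal V\mathcal V'\prod_{j=0}^{N-1}\frac{t(\kappa,s_0+j,s_0'+j)}{d_j},\tag{3.6}$$

where $\mathcal V,\mathcal V'$ are the Vandermonde determinants of the $\lambda(s)$ and the $\lambda(s')$.

We have $|\mathcal V|^2=\prod_s|T_N'(\lambda(s))|$, and

$$T_N'(\lambda(s))=\frac{N\sin2\pi s_0}{\sin(2\pi s/N)}.\tag{3.7}$$

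So $|\mathcal V|^{1/N}=N^{O(1)}$, and likewise for $\mathcal V'$. The numerators in (3.6) have modulus $N^{O(1)}$, by (3.5) and $g(0,x,x')=0$. The $|d_j|$ have geometric mean $N^{O(1)}$ by (A.1).

(c) Fix $N$ and let $\sigma=|\operatorname{Im}\kappa|\to\infty$. By (A.4) and (3.4), $|t|\asymp e^{2\pi\sigma(N-1)/N}$, while $|d_j|\asymp e^{4\pi\sigma j/N}$. So (3.6) gives $|\det R|\asymp1$.

By (a), the transform

$$(\mathcal Rh)(s')=\sum_{s\in I}\{2s\}\,h(s)\,R(s,s'),\qquad h\in\mathcal F(s_0,\eta(\kappa)^{-1}),\tag{3.8}$$

exchanges $D$ with multiplication by $\lambda$. Its source and target are irreducible and have irreducible limits as $\sigma\to\infty$. Any limit of $R/\|R\|$ gives a nonzero intertwiner between those limits, so it is invertible. Thus $\|R\|^N\asymp|\det R|\asymp1$, and Riemann's extension theorem applies. ∎

### 3.5 Normalization of the quarter turn

Let $\mathcal P$ be the set of boundary data $p$ for which every cyclically adjacent pair of legs is generic and has $\mathsf E^N\neq0$.

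By (F2), $\mathcal P$ is a Zariski open set of quadruples of parabolic matrices with product $1$. These quadruples are irreducible representations. They form a $\mathrm{PGL}_2(\mathbb C)$-bundle over an open set of smooth points of the irreducible Fricke cubic

$$xyz+x^2+y^2+z^2-8(x+y+z)+28=0.$$

So $\mathcal P$ is a connected quasi-projective manifold, and it is invariant under $r$.

For $p\in\mathcal P$, let $s_0$ and $s_0'$ belong to $V_1\otimes V_2$ and $V_2\otimes V_3$, and let $\eta$ be the multiplier of $H(p)$.

The two Floquet multipliers of the equation $Dh=\lambda(s')h$ have product $1$, because $D$ is symmetric for a periodic weight. One of them is $\eta$, since $\lambda(s')$ is an eigenvalue of $B$. By Lemma 3.5 they are $\eta(\kappa)^{\pm1}$. Since $\eta(-\kappa)=\eta(\kappa)^{-1}$, we can choose the sign of $\kappa$ so that $\eta(\kappa)=\eta^{-1}$. This says

$$\tan\pi s_0\,\tan\pi\kappa=\frac{\eta-1}{\eta+1},$$

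so $e^{2\pi i\kappa}\in\mathbb{CP}^1$ depends holomorphically on $p$.

By the uniqueness in Lemma 3.1, the quarter turn in normalized coordinates is

$$r=c_N(p)\,\mathcal R$$

for a nonzero scalar $c_N(p)$.

**Proposition 3.6.** *$\frac1N\log|c_N|\to0$ locally uniformly on $\mathcal P$.*

*Proof.* Locally, all choices can be made holomorphically, so $\log|c_N|$ is pluriharmonic. Changing the choices alters it by $O(\log N)$. For the choice of the sign of $s_0$, this follows from the invariance of $D$ and (3.4) under $s\mapsto N-s$.

By the maximum principle it suffices to prove the claim on the open set $\mathcal P^\circ$ where $X+Y+4\ne0$. This set is connected and invariant under $r$.

*Step 1: the half turn.* The half turn $r^2$ is transposition, up to the monomial matrices in (F1). It commutes with $A$ and $B$. In normalized coordinates it is therefore a scalar of modulus $e^{O(1)}$. Taking determinants and using Lemma 3.5(b) gives

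$$|c_N(p)\,c_N(rp)|=N^{O(1)}.\tag{3.9}$$

*Step 2: normalized coordinates satisfy $e^{-CN}\le\|e_s\|\le e^{CN}$.* By (F1), $\|A\|,\|B\|\le C$. By Lagrange interpolation and (3.7), the spectral projectors $\Pi_s$ of $A$ have norm at most $e^{CN}$.

For $0<j<N/2$,

$$\Pi_{s+j}B^je_s=\alpha(-s-1)\cdots\alpha(-s-j)\,e_{s+j},$$

and there is a similar formula for $e_{s-j}$. By (A.1) the product has modulus at least $e^{-CN}$. So the norms $\|e_s\|$, $s\in I$, agree up to factors $e^{CN}$.

Next let $w,w'$ be unit vectors in $P'_s$. Since $\mathsf E^N$ is a nonzero scalar, the $\mathsf K$-eigenspaces in $P'_s$ are lines, and $\mathsf E$ permutes them cyclically. Moreover $\|\mathsf E^{\pm j}\|\le e^{CN}$ for $0\le j\le N$.

Project $w$ to its largest $\mathsf K$-eigencomponent, and then apply a suitable combination of powers of $\mathsf E$. This produces $u\in\mathcal U$ with $uw=w'$ and with norm at most $e^{CN}$ on $P$. Consequently $\|e_sw'\|\le e^{CN}\|e_sw\|$.

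Together with the bounds on the projectors, this shows that all singular values of $\sum_Ie_s$ agree with $\|e_{s_0}\|$ up to factors $e^{CN}$. Their product is $1$, which proves Step 2.

*Step 3: a uniform bound.* Let $e'_{s'}$ and $\Pi'_{s'}$ be the basis vectors and projectors for $rp$. Then

$$c_N(p)\,\{2s\}\,R(s,s')\,e'_{s'}=\Pi'_{s'}\,r(e_s).$$

By Lemma 3.5(b), some entry of $R$ has modulus at least $N^{-O(1)}$. Step 2 gives $|c_N|\le e^{CN}$, and (3.9) gives $|c_N|\ge e^{-CN}$.

*Step 4: the limit.* The functions $\frac1N\log|c_N|$ therefore form a normal family. Any subsequential limit is a single-valued pluriharmonic function on $\mathcal P^\circ$, bounded by the absolute constant $C$. A bounded pluriharmonic function on a connected quasi-projective manifold is constant. By (3.9), twice this constant is zero. ∎

### 3.6 The state sum

Let $\rho$ satisfy (1.2). For each vertex choose $s_v^0$ with $2\cos2\pi s_v^0=-\operatorname{tr}\rho(C_v)$, and put $I_v=s_v^0+\{0,\dots,N-1\}$. For an edge $e=vv'$, let $R_e$ be the kernel attached in Section 3.5 to the boundary of the child tangle, with parameter $\kappa_e$. Define

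$$\mathcal S_N(a)=\sum_{s_v\in I_v}\ \prod_v\{2s_v\}\,\theta(s_v)^{a_v}\prod_{e=vv'}R_e(s_v,s_{v'}).\tag{3.10}$$

**Proposition 3.7.** *$|\mathrm Z_N(K(\mathcal T,a),\rho)|=e^{o(N)}\,|\mathcal S_N(\epsilon a)|$.*

*Proof.* By (1.2) no meridian has central image, so every segment is assigned a leg. The invariant is gauge invariant [M1, Theorem 2]. We may therefore choose a generic gauge, in which the coloring is admissible and the boundary of every child tangle lies in $\mathcal P$. The framing affects only the phase.

Let $h_v$ represent $T_v$ in normalized coordinates. By Lemmas 3.3 and 3.4 and Proposition 3.6,

$$h_v(s)=c_v\,\theta(s)^{\epsilon a_v}\prod_{v'\text{ child of }v}(\mathcal Rh_{v'})(s),\qquad|c_v|=e^{o(N)}.$$

Closing the lower strand of the root tangle gives a cut presentation of $K$. By Lemma 3.2 and (F3), its value has modulus $N^{O(1)}\big|\sum_s\{2s\}h_{\mathrm{root}}(s)\big|$. Expanding the recursion gives (3.10). ∎

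## 4 Asymptotics of the state sum

Let $n$ be the number of edges of $\mathcal T$, and let $d_v\ge1$ be the valence of $v$. Write $s_v=N/2+u_v$, and use the scaled variables $x_v=u_v/N$ and $y_e=k_e/N$. Put

$$G(x,y)=\sum_{e=vv'}g(y_e,x_v,x_{v'}).$$

Let $v_8=-8\pi L(\frac14)$ be the volume of the regular ideal octahedron.

### 4.1 The potential

**Lemma 4.1.** *On the real torus, $G$ attains its maximum $G_0=nv_8/\pi$ only at $x_v=0$, $y_e=\frac14$. Its Hessian there is diagonal, with entries $-2\pi d_v$ and $-8\pi$.*

*Proof.* We have $g(y,x,x')=h(y,x)+h(y,x')$, where $h(y,x)=\sum_\pm L(y+\frac12\pm x)-2L(y)$. The function $h$ is even in $x$, and

$$\partial_xh=\log\left|\frac{\cos\pi(y+x)}{\cos\pi(y-x)}\right|$$

has the sign of $-\sin2\pi x\sin2\pi y$. So $h$ is monotone for $0\le x\le\frac12$.

Now $h(y,\frac12)=0$. The function $h(y,0)$ has derivative $2\log|\cot\pi y|$, so its unique maximum is at $y=\frac14$, with value $v_8/2\pi$. The Hessian follows from $L''(z)=\pi\cot\pi z$. ∎

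Near this point, $G$ is holomorphic, real on real arguments, and even in each $x_v$. Solve $\partial_yG=0$ for $y=y(x)$, and put $\mathcal W(x)=G(x,y(x))$. Then

$$\partial_v\mathcal W=-2\pi x_v\big(d_v+O(|x|^2)\big).$$

For $m\in[-2,2]^{V}$, where $V$ is the vertex set, define

$$\Phi_m(x,y)=G(x,y)+\pi i\sum_va_vx_v^2-2\pi i\sum_vm_vx_v.$$

Its critical point equations are $y=y(x)$ and

$$\partial_v\mathcal W+2\pi ia_vx_v=2\pi im_v,\qquad\text{that is,}\qquad x_v=\frac{m_v}{a_v+i(d_v+O(|x|^2))}.\tag{4.1}$$

If all $|a_v|\ge a_0$ and $a_0$ is large, the contraction principle gives a unique small solution. It satisfies $x_v=O(|a_v|^{-1})$ and $\operatorname{Im}x_v=O(a_v^{-2})$. The sign of $\operatorname{Im}x_v$ is that of $-m_v$.

Let $F(m)$ be the real part of the critical value. It is even in each $m_v$, and

$$\frac{\partial F}{\partial m_v}=2\pi\operatorname{Im}x_v<0\quad\text{for }m_v>0.\tag{4.2}$$

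Also $F(m)=G_0-O(a_0^{-2})$. We write $\mathbf 1=(1,\dots,1)$.

### 4.2 Summation

The sum (3.10) makes sense for any $s_v^0$ with $2s_v^0\notin\mathbb Z$ and any $\kappa_e$ satisfying (3.2), whether or not these come from a representation. Put $u_v^0=s_v^0-N/2$.

**Proposition 4.2.** *If $a_0$ is large enough, there is a sequence $J_N$, independent of the $s_v^0$ and $\kappa_e$, such that $\frac1N\log|J_N|\to F(\mathbf1)$ and*

$$\mathcal S_N(a)=(1+o(1))\,J_N\prod_ve^{2\pi ia_vu_v^0}\sin2\pi u_v^0.\tag{4.3}$$

*This remains true when some $e^{2\pi i\kappa_e}$ are $0$ or $\infty$.*

*Proof.* First assume that all $\kappa_e$ are finite, and expand each $R_e$ as a sum over $k_e$. All estimates below are locally uniform in the $s_v^0$ and $\kappa_e$.

*Step 1: localization.* Choose $\delta>0$ so small that $\operatorname{Re}G$ is strictly concave in the real directions on a complex neighborhood of the box

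$$|x_v|\le\delta,\qquad|y_e-\tfrac14|\le\delta.$$

By Lemma 4.1, there is $\gamma>0$ with $G\le G_0-\gamma$ outside the open box. By (3.5), the terms outside the box contribute at most $N^{O(1)}e^{N(G_0-\gamma)}$.

Inside the box we have $\{2s\}=-2i\sin(2\pi u/N)$ and $\theta(s)=e^{3\pi iN/4}e^{2\pi iu}e^{\pi iu^2/N}$. The factor $e^{2\pi iu}$ is constant on the lattice. So the summand is $\prod_ve^{2\pi ia_vu_v^0}$ times a constant of fixed modulus times

$$f(u,k)=\prod_v\sin(2\pi u_v/N)\,e^{\pi ia_vu_v^2/N}\prod_et(k_e,s_v,s_{v'}),$$

with $t$ given by (3.4). The function $f$ is holomorphic, independent of the lattices, and **odd in each $u_v$**. By (A.2),

$$f=e^{N\Phi_0(x,y)}\prod_v\sin2\pi x_v\prod_e(2\sin\pi y_e)^{-2}\,\big(1+O(1/N)\big).$$

*Step 2: a finite Poisson formula.* Consider one variable $u$ with lattice $u^0+\mathbb Z$, and put $E=e^{2\pi i(u-u^0)}$. At each end of the box take the point halfway between two consecutive lattice points. Join these two points by paths $\Gamma_+$ above the lattice and $\Gamma_-$ below it. Integrating against $\pi\cot\pi(u-u^0)$ gives

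$$\sum f=\int f\,(1+E+E^{-1})\,du+\int_{\Gamma_+}\frac{fE^2}{1-E}\,du+\int_{\Gamma_-}\frac{fE^{-2}}{1-E^{-1}}\,du.$$

Use this for each $u_v$. A term containing $E^{-m_v}$ in its numerator has *mode* $m_v\in\{0,\pm1,\pm2\}$.

For each $k_e$ use the shorter form of the same identity. It consists of $\int f$ and two *remainders*, with kernels $E^{\pm1}/(1-E^{\pm1})$ on $\Gamma_\pm$. The sum over the box becomes a finite sum of integrals.

*Step 3: the contours.* In each integral we take every path to be a horizontal segment with two vertical ends. The heights, in the scaled variables, are as follows.

- For $u_v$, and for each $k_e$ that is not in a remainder, use the imaginary part of the critical point of $\Phi_m$. For $m_v=\pm2$ this is on the permitted side of the lattice, by (4.1).
- For a remainder in $k_e$, use height $\pm\beta$, where $\beta>0$ is small and independent of $a$.

The denominators $1-E^{\pm1}$ are bounded below on these paths.

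On these contours, $\operatorname{Re}\Phi_m$ exceeds $G(\operatorname{Re}x,\operatorname{Re}y)$ by at most $O(\beta^2)+O(1/a_0)$. Here we use that $G$ is real on real arguments and that $a_v\operatorname{Im}x_v=O(1/a_0)$.

It follows that the pieces on which some variable lies on a vertical end have exponential rate at most

$$G_0-\gamma+O(\beta^2)+O(1/a_0).$$

The other pieces of a term with a remainder in some $k_e$ have rate at most

$$G_0-2\pi\beta+O(\beta^2)+O(1/a_0).$$

Choose $\beta$ small and then $a_0$ large. Both rates, and the rate $G_0-\gamma$ of Step 1, are then less than $F(\mathbf1)$. These choices depend only on $\mathcal T$.

*Step 4: the modes.* We are left with integrals over horizontal translates of the box. We may make their endpoints symmetric, at the cost of errors of the kind just discarded.

If some $m_v=0$, the path for $u_v$ is real and symmetric, and the integrand is odd. So the integral vanishes.

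Otherwise the contour passes through the critical point of $\Phi_m$. On it, $\operatorname{Re}\Phi_m$ is strictly concave, since the quadratic and linear terms have affine real part on horizontal contours. So its maximum is $F(m)$, attained only at the critical point. If some $|m_v|=2$, then $F(m)<F(\mathbf1)$ by (4.2), and the term is negligible.

By oddness, the terms with $m\in\{\pm1\}^V$ add up to

$$\prod_v\big(e^{2\pi iu_v^0}-e^{-2\pi iu_v^0}\big)\int f(u,k)\,e^{-2\pi i\sum u_v}\,du\,dk.$$

The last integral has a nondegenerate saddle point. Its amplitude there is nonzero, since every $x_v\ne0$. By the saddle point method its modulus is $N^{O(1)}e^{NF(\mathbf1)}$. This proves (4.3) for finite $\kappa_e$.

*Step 5: infinite $\kappa_e$.* Replace $s_v^0$ by $s_v^0+b_v\tau^2$, for generic constants $b_v$ and $\tau$ in a small closed disc. The $e^{2\pi i\kappa_e}$ extend to holomorphic maps from the disc to $\mathbb{CP}^1$, and they avoid $0$ and $\infty$ for $\tau\ne0$.

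By Lemma 3.5(c), $\mathcal S_N(a)$ is holomorphic in $\tau$. The product in (4.3) is holomorphic and nowhere zero. Formula (4.3) holds uniformly on the boundary circle, so it holds at $\tau=0$ by the maximum principle. ∎

## 5 The growth rate is the volume

**Proposition 5.1.** *If $a_0$ is large enough, then $K=K(\mathcal T,a)$ is hyperbolic, each $C_v$ is a closed geodesic, and $2\pi F(\mathbf1)=\operatorname{Vol}(S^3\setminus K)$.*

Replacing $a$ by $-a$ conjugates the critical point and leaves $F$ unchanged. So the proposition does not depend on a convention for handedness, or on $\epsilon$.

*Proof.* Let $M=S^3\setminus(K\cup\bigcup_vC_v)$. Up to homeomorphism it depends only on the parities of the $a_v$.

*The blocks.* For an edge $e=vv'$, let $\Sigma_e$ be the four-punctured sphere around the child tangle. The circles $C_v$ and $C_{v'}$ lie on opposite sides of $\Sigma_e$. They are parallel to two curves on it that meet twice.

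Thus $M$ is a union of blocks, one for each edge. A block is $\Sigma_e\times[0,1]$ with one of the two curves removed from each end, and it is bounded by four thrice-punctured spheres. These are glued so that the $d_v$ blocks at $v$ form a cycle, with one gluing modified by $a_v$ half twists.

The projection plane divides each block into two truncated tetrahedra. Two opposite edges of each correspond to $C_v$ and $C_{v'}$, and the other four to strands of $K$. This is the standard decomposition of [Ag, Co].

Giving every edge angle $0$ turns each tetrahedron into a regular ideal octahedron. So $M$ is hyperbolic, and $\operatorname{Vol}(M)=2nv_8=2\pi G_0$.

*Real deformations.* For small real $x_v>0$, give the two distinguished edges the angles $2\pi x_v$ and $2\pi x_{v'}$, and keep the other four at $0$. The boundary spheres at $v$ become doubled triangles with angles $(2\pi x_v,0,0)$. Half twists of these are isometries, so the blocks still glue.

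We get a cone structure in which the cusp of $K$ is complete and the longitude $l_v$ of $C_v$ is a rotation by $4\pi x_v$.

Put $c=\cos2\pi x$ and $c'=\cos2\pi x'$. The cofactor formula for the Gram matrix [Us] gives the length $\lambda_0$ of the edge with angle $2\pi x$:

$$\cosh\lambda_0=\frac{2+c'(1-c)}{1+c}.$$

On the other hand, the equation $\partial_yg=0$ reads

$$\tan^2\pi y=\frac{(1+c)(1+c')}{3+c+c'-cc'},$$

and we have $\tanh(-\frac12\partial_xg)=\tan\pi x\tan\pi y$. Substituting shows that $\lambda_0=-\partial_xg$.

The meridian $\mathsf m_v$ of $C_v$ runs once through each block at $v$. So it translates by $-\partial_v\mathcal W$. If $a_v=0$ it lies in the projection plane and has no rotational part. Each half twist adds half of the cone angle.

Up to a simultaneous change of sign of the $a_v$, the logarithmic holonomies are therefore

$$H(l_v)=4\pi ix_v,\qquad H(\mathsf m_v)=-\partial_v\mathcal W(x)-2\pi ia_vx_v.\tag{5.1}$$

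*Dehn filling.* By Thurston's theorem [Th, NZ], the $H(l_v)$ are holomorphic coordinates on the small deformations of $M$ that keep the cusp of $K$ complete. Hence (5.1) holds for all small complex $x$.

Let $x(\tau)$ be the solution of (4.1) with $m=\tau\mathbf1$, for $0<\tau\le1$. For large $a_0$ it stays in this neighborhood, and it satisfies $H(\mathsf m_v)=-2\pi i\tau$. So it is a cone structure on $S^3\setminus K$ with cone angle $2\pi\tau$ along each $C_v$. The length of $C_v$ is $|\operatorname{Re}H(l_v)|=-4\pi\operatorname{Im}x_v>0$. At $\tau=1$ this is the complete hyperbolic structure.

The Schläfli formula [CHK] and (4.2) give

$$\frac{d}{d\tau}\operatorname{Vol}=-\pi\sum_v\operatorname{length}(C_v)=4\pi^2\sum_v\operatorname{Im}x_v=2\pi\frac{d}{d\tau}F(\tau\mathbf1).$$

As $\tau\to0$, both $\operatorname{Vol}$ and $2\pi F(\tau\mathbf 1)$ tend to $2\pi G_0$. So they agree at $\tau=1$. ∎

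*Proof of Theorem 1.* Condition (1.2) says that $\sin2\pi u_v^0=\pm\sin2\pi s_v^0$ is nonzero for every $v$. So the product in (4.3) is bounded away from $0$ and $\infty$. Propositions 3.7, 4.2 and 5.1 now give (1.1).

The holonomy satisfies (1.2) because each $C_v$ is a closed geodesic. The condition is invariant under Galois conjugation.

Finally, suppose $\mathcal T$ has one edge. Then $K$ is a union of two rational tangles, and the two meridians $g_1,g_2$ encircled by either $C_v$ generate the knot group. Replacing them by their inverses and negatives where necessary, we may assume that both have trace $2$ and that $\operatorname{tr}\rho(C_v)=\operatorname{tr}g_1g_2$.

If this trace is $2$, then $\rho$ is reducible. If it is $-2$, the image of $\rho$ in $\mathrm{PSL}_2(\mathbb C)$ is conjugate to the level two congruence subgroup. That group is free of rank two, so it is not a quotient of a knot group. ∎

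## 6 Dependence on the log-meridian

In this section $K$ is any knot and $N\ge2$ is arbitrary.

*Proof of Theorem 2(a).* Use the state sum of [M1, §6.1] for a cut presentation of writhe $0$. Let $\nu(j)$ be the Alexander number of the region to the left of segment $j$. Make the substitution

$$\mu\mapsto\mu+\frac N2,\qquad\beta_j\mapsto\beta_j+\frac N2\,\nu(j)$$

in the log-meridian and the segment log-parameters. The new parameters describe $\rho'$.

At a crossing, $\nu(2)=\nu(3)=\nu(1)+1=\nu(4)+1$. So the arguments of all four quantum dilogarithms are unchanged. At a crossing of sign $\sigma$, the remaining factor of the kernel is

$$\omega^{\sigma(\mu(\beta_3-\beta_1+\beta_2-\beta_4)-\mu^2)}.$$

The substitution multiplies it by $i^{\sigma N}e^{\sigma\pi i(\beta_3-\beta_1+\beta_2-\beta_4)}$. By continuity the same holds at pinched crossings.

Now multiply over all crossings. The powers of $i$ cancel because the writhe is $0$. Each $\beta_j$ occurs with total coefficient $0$ or $\pm2$, so the product does not depend on the state. By the formula for the longitude in [M1, §2.5], it equals $\ell$, times a sign $(-1)^{N-1}$ for each downward cup or cap.

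The number of downward cups and caps has the parity of the rotation number. That is the parity of the number of crossings, which is even. ∎

*Proof of Theorem 2(b).* Let $V=\Gamma_N(a,b,\mu)$ be the module on the open strand, and let $\chi$ be its $Z_0$-character. Suppose the invariant is nonzero. We show that $V$ is projective among modules with character $\chi$, and then that this forces $2\mu\equiv-1\pmod N$.

Since $\rho$ is irreducible, the two meridians at some crossing do not commute. The two ways of pairing adjacent strands at that crossing give holonomies of trace $2+c$ and $2-c$, with $c\neq0$. At least one of these is not $\pm2$.

Rotate the crossing by a planar isotopy so that this pair lies on a vertical line. The invariant of the cut presentation then factors as

$$V\to X\otimes P\otimes Y\to V,$$

with $P$ generic. The composite is a nonzero scalar, so $V$ is a summand of $X\otimes P\otimes Y$. On modules with character $\chi$, the functor

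$$\operatorname{Hom}(X\otimes P\otimes Y,-)\cong\operatorname{Hom}(P,X^*\otimes-\otimes Y^*)$$

is exact by (F2). So $V$ is projective.

Put $m=e^{2\pi i\mu}=\pm1$. By [MR, §3.4], the character $\chi$ is given by

$$\mathsf K^N=a,\qquad\mathsf E^N=b(a-m),\qquad\mathsf E^N\mathsf F^N=a+a^{-1}-m-m^{-1}.$$

Here $a\neq m$, because the holonomy is not central.

Replace $\mu$ by $\mu+\varepsilon$, where $\varepsilon^2=0$, and adjust $b$ so that $\mathsf E^N$ stays fixed. Since $m=\pm1$, the product $\mathsf E^N\mathsf F^N$ is also unchanged. We obtain a self-extension of $V$ with character $\chi$, on which $\Omega$ acts by $\lambda(\mu+\frac12+\varepsilon)$.

This extension splits, because $V$ is projective. So $\lambda'(\mu+\frac12)=0$, which means that $2\mu+1\in N\mathbb Z$. ∎

## Appendix A Dilogarithms

For real $x$ put

$$L(x)=\int_0^x\log|2\sin\pi t|\,dt.$$

This is $-\pi^{-1}$ times the Lobachevsky function at $\pi x$. It is odd and $1$-periodic, and it has mean zero. On the strip $0<\operatorname{Re}z<1$ we use its analytic continuation from $(0,1)$.

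Let $z$ range over a compact subset of $\mathbb C\setminus\mathbb Z$, and let $j\le j'$ be integers of size $O(N)$. Comparing the sum with an integral on each interval of monotonicity gives

$$\sum_{l=j}^{j'}\log|\{z+l\}|=N\big(L(j'/N)-L(j/N)\big)+O(\log N).\tag{A.1}$$

Let $\varphi$ be the quantum dilogarithm of [M1, Appendix A]. It is a version of Faddeev's function and satisfies $\varphi(\zeta+1)=\varphi(\zeta)/(1-\omega^{\zeta+1})$. Set

$$S(x)=\varphi(x-1)^{-1}\exp\Big(\frac{\pi i}2x-\frac{\pi i}{2N}x(x-1)\Big).$$

Up to a constant, this is the double sine function with periods $1$ and $N$. It satisfies $S(x+1)=2\sin(\pi x/N)\,S(x)$.

The semiclassical expansion of Faddeev's function [AK] gives

$$S(Nz+c)=C_N\,(2\sin\pi z)^{c-1/2}\,e^{NL(z)}\big(1+O(1/N)\big),\tag{A.2}$$

uniformly for bounded $c$ and for $z$ in compact subsets of the strip. The constant $C_N$ cancels in (3.4).

The formula in [M1, Appendix A] that expresses $\varphi$ through the cyclic dilogarithm shows that $|\varphi(\zeta)|=N^{O(1)}$ on compact subsets of $\mathbb C\setminus\mathbb Z$. With (A.1), for integers $k=O(N)$,

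$$\log|\varphi(\zeta+k)|=-NL(k/N)+O(\log N).\tag{A.3}$$

Finally, fix $N$ and let $|\operatorname{Im}x|\to\infty$ with $\operatorname{Re}x$ bounded. The behavior of Faddeev's function at infinity [AK] gives

$$|S(x)|\asymp\exp\Big(\frac\pi N\,|\operatorname{Im}x|\,\big(\operatorname{Re}x-\tfrac{N+1}2\big)\Big).\tag{A.4}$$
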